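\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Con}[2]{\langle #1,#2\rangle}

\title{Interactively Learning a Stable Matching:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner proposes matchings in a market with hidden preferences, and an adversary answers each unstable proposal with a blocking pair. It is known that $O(n^2\log n)$ proposals suffice in one-to-one markets. We give a short counting proof of this theorem that uses no convex geometry. It counts integer score functions instead of preference orders, and rests on one exchange of values between two such functions and on the inequality $N!\ge (N/\e)^N$. The known efficient randomized implementation follows as well. For many-to-many markets with arbitrary quotas, a separate argument of a few lines gives a deterministic polynomial-time algorithm with $O(n^3)$ queries, answering a question of Emamjomeh-Zadeh, Gonczarowski, and Kempe.
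\end{abstract}

\section{Introduction}

\paragraph{Problem and Background}
\citet{GS} showed how to compute a stable matching of $n$ women and $n$ men from their preference orders. Suppose now that these orders are hidden. A learner can only propose a matching, and is then either told that it is stable or shown a blocking pair selected by an adversary. \citet{EGK} call this the \emph{coarse query model}.

The standard approach is to guess a \emph{speculative} order for each agent, and to propose a matching that is stable for the guesses. Each failure then exposes a wrongly ordered pair in one of the guesses. The whole difficulty is to guess so that every pair the adversary might expose eliminates a constant fraction of the remaining possibilities. In this paper, we prove by elementary counting that this can be done.

\paragraph{One-to-one markets}
Our main contribution is a new proof of the following result. It is the main theorem of \citet[Theorem~1.1]{EGK}, and was first obtained by \citet{BCZ}. Both papers also show that $\Omega(n^2)$ queries are necessary.

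\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
A deterministic learner can find a stable one-to-one matching with $O(n^2\log n)$ coarse queries.
\end{theorem}

The only outside result in our proof is the existence of stable matchings. Incomplete preference lists and sides of unequal size are covered directly. With the same sampler that they use, we also recover the efficient version of \citet[Theorem~1.2]{EGK}.

\begin{theorem}[Informal, see Theorem~\ref{thm:efficient}]
With high probability, a randomized learner achieves the same bound in polynomial time.
\end{theorem}

\paragraph{Many-to-many markets}
For arbitrary quotas, \citet[Theorem~1.5]{EGK} use $O(n^3\log n)$ queries and exponential time, and their Open Problem~1.6 asks for a polynomial-time algorithm. It turns out to be enough to count how often each potential partner has been underrated.

\begin{theorem}[Informal, see Theorem~\ref{thm:many}]
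For arbitrary quotas, a deterministic learner can find a stable matching with $O(n^3)$ coarse queries in polynomial time.
\end{theorem}

\subsection{Comparison with Earlier Proofs}

We know of three earlier routes to Theorem~\ref{thm:informal}. All of them measure progress by the number of linear extensions of the partial order learned so far. \citet{BCZ} control this number through average heights, which \citet{KS} had analyzed with the Alexandrov--Fenchel inequalities. \citet{EGK} invoke the Proportional Transitivity Theorem of \citet{Yu}, which depends on the XYZ inequality and on consequences of the Brunn--Minkowski inequality.

The simplest route, and the closest to ours, appears in the work of \citet{AMM} on sorting from counterexamples; see also \citet{KL}. They rank by the centroid of the order polytope and apply the theorem of \citet{Gr} that a halfspace containing the centroid of a convex body contains at least a $1/\e$ fraction of its volume. The deduction is brief because Gr\"unbaum's theorem is itself the required progress guarantee. Its standard proof goes through the Brunn--Minkowski inequality, a symmetrization, and a comparison with a cone. \citeauthor{AMM} raise the possibility of more direct proofs that avoid it.

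We keep the idea of ranking by an average, and obtain the same constant $1/\e$ from scratch. What changes is the set being counted: we use integer scores, with ties allowed. Exchanging some values between two permutations usually creates ties. Once ties are harmless, a single exchange does the work of all the geometry.

Both ingredients of the argument have precedents. The exchange is the \emph{cluster swapping} of \citet{Sh}, who used it to prove log-concavity for random height functions. \citet{DDP} had earlier proved log-concavity for order-preserving maps by an injection. Lemma~\ref{lem:swap} is a version of these results. The step from log-concavity to $1/\e$ is a finite form of a classical argument in reliability theory \citep{BP}; see \citet{AAMM} for related discrete bounds. Our contribution is the observation that, for the right set of objects, these two short arguments prove the whole theorem. We give both in full.

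\section{Preliminaries}

\subsection{The Stable Matching Problem}

A market has two sides, each with at most $n$ agents, where $n\ge2$. The \emph{options} of an agent $a$ are the agents on the other side, together with a symbol $\bot$ for staying unmatched. Agent $a$ has a quota $q_a\ge1$ and a true linear order $\succ^*_a$ on her options. The agents ranked above $\bot$ are \emph{acceptable} to her. (An incomplete list is put in this form by appending $\bot$ and then the unlisted agents in any order.) The market is \emph{one-to-one} if all quotas are $1$.

A matching $\mu$ is a set of pairs from opposite sides that gives each agent $a$ a set $\mu(a)$ of at most $q_a$ partners. An agent \emph{blocks individually} if she has an unacceptable partner. A mutually acceptable pair outside $\mu$ \emph{blocks} if each of its members is below quota or prefers the other to some current partner. A matching is \emph{stable} if no agent and no pair blocks. For any orders and quotas, a stable matching exists, and the Gale--Shapley Algorithm finds one in polynomial time \citep{GS,Roth}.

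\subsection{The Interactive Learning Model}

The learner knows the agents and quotas, but not the true orders. In each round it proposes a matching. If the matching is stable, the interaction ends. Otherwise, an adversary names one blocking pair or one individually blocking agent.

Our learners hold a speculative order $\succ_a$ for each agent $a$. A \emph{mistake} of $\succ_a$ is a pair $\Con{x}{S}$, consisting of an option and a set of options, such that $\succ_a$ ranks $x$ below every member of $S$, while $\succ_a^*$ ranks $x$ above some member of $S$. The following observation also underlies the algorithms of \citet{BCZ} and \citet{EGK}.

\begin{lemma}\label{lem:mistake}
Let $\mu$ be stable for the speculative orders, but not for the true ones. From the adversary's answer, the learner can identify an agent $a$ and a mistake $\Con{x}{S}$ of $\succ_a$ with $|S|\le q_a$.
\end{lemma}

\begin{proof}
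Under the speculative orders, all partners in $\mu$ are acceptable. So if $a$ blocks individually, then $\Con{\bot}{\mu(a)}$ is a mistake of $\succ_a$.

Now suppose that a pair blocks. For each member $a$, let $S_a=\mu(a)$ if her quota is filled, and $S_a=\{\bot\}$ otherwise. Each member $a$ truly prefers the other to some option in $S_a$. If both speculative orders agreed with this, the pair would block under them too. Hence, for one member $a$, the order $\succ_a$ ranks the other member $x$ below all of $S_a$. The learner can check which one, and $\Con{x}{S_a}$ is a mistake.
\end{proof}

We \emph{charge} the round to this agent. It remains to bound the number of rounds charged to any one agent.

\subsection{Additional Notation}

When an agent is fixed, $X$ denotes her set of options, and $d=|X|\le n+1$. The \emph{true rank} $r(u)\in\{0,\dots,d-1\}$ is the number of options that she truly ranks below $u$. In a one-to-one market, every mistake has $S=\{y\}$ for some $y$, and so yields a \emph{constraint} $\Con{x}{y}$, meaning that $x$ is truly preferred to $y$. We write $\CC$ for a set of such constraints.

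\section{One-to-One Matchings}

\subsection{High-Level Overview}

For each agent, the learner considers all ways of giving her options integer scores that lie in a bounded range and respect the known constraints. It ranks the options by average score. There are at most $d^d$ scorings at the start, the true ranks are never eliminated, and we will show that each mistake eliminates at least a $1/\e$ fraction of the scorings that remain.

\subsection{Average Scores and Cluster Swapping}

Fix an agent, a set $\CC$ of constraints, and an integer $R\ge d$. For the main theorem, only $R=d$ is needed.

\begin{definition}[Scoring]
For distinct $u,v\in X$, let $c(u,v)=-1$ if $\Con{v}{u}\in\CC$, and $c(u,v)=R-1$ otherwise. A \emph{scoring} is a function $f\colon X\to\mathbb{Z}$ such that
\begin{equation}\label{eq:scoring}
f(u)-f(v)\le c(u,v)\qquad\text{for all distinct } u,v\in X.
\end{equation}
Functions that differ by an additive constant count as the same scoring.
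\end{definition}

When shifted to have minimum $0$, a scoring takes values in $\{0,\dots,R-1\}$, so there are at most $R^d$ scorings. The true rank function $r$ is one of them. Let $h(u)$ be the average of $f(u)$ over all scorings, each shifted to have minimum $0$.

\begin{lemma}\label{lem:progress}
If $h(x)\le h(y)$, then at least a $1/\e$ fraction of the scorings satisfy $f(x)\le f(y)$.
\end{lemma}

Fix distinct $x$ and $y$. Call $f(x)-f(y)$ the \emph{gap} of $f$, and let $N_k$ be the number of scorings with gap $k$. The proof of Lemma~\ref{lem:progress} uses the fact that the gaps of two scorings can be moved toward each other reversibly.

\begin{lemma}\label{lem:swap}
For all integers $i<k$, we have $N_iN_{k+1}\le N_kN_{i+1}$.
\end{lemma}

\begin{proof}
Take scorings $f$ and $g$ with gaps $i$ and $k+1$, shifted so that
\[
f(y)=1>0=g(y),\qquad\text{and hence}\qquad f(x)=i+1<k+1=g(x).
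\]
Form an undirected graph on $X$ by joining distinct $u$ and $v$ whenever
\begin{equation}\label{eq:edge}
\max\{f(u),g(u)\}-\min\{f(v),g(v)\}>c(u,v).
\end{equation}
Since $f$ and $g$ satisfy \eqref{eq:scoring}, this requires $f(u)-g(v)>c(u,v)$ or $g(u)-f(v)>c(u,v)$. In the first case,
\[
f(u)>g(v)+c(u,v)\ge g(u)\qquad\text{and}\qquad f(v)\ge f(u)-c(u,v)>g(v),
\]
so $f>g$ at both ends of the edge. In the second case, symmetrically, $f<g$ at both ends. Therefore $f<g$ throughout the connected component of $x$, and this component does not contain $y$.

Exchange the values of $f$ and $g$ on the component of $x$. Both new functions satisfy \eqref{eq:scoring}. Indeed, if $u$ and $v$ are both inside or both outside the component, the inequality is inherited from $f$ or $g$. Otherwise, \eqref{eq:edge} fails, so the inequality holds whichever values are used. The values at $x$ were exchanged and those at $y$ were not, so the new gaps are $k$ and $i+1$.

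The new pair still has the values $1$ and $0$ at $y$, and \eqref{eq:edge} gives it the same graph. Repeating the exchange thus recovers $(f,g)$, so the map is injective.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $L_k$ be the number of scorings with gap at most $k$. Summing Lemma~\ref{lem:swap} over all $i<k$ gives $L_{k-1}N_{k+1}\le N_kL_k$. Adding $L_{k-1}L_k$ to both sides, we get
\begin{equation}\label{eq:concave}
L_{k-1}L_{k+1}\le L_k^2 .
\end{equation}
List the gaps of all $N$ scorings as $z_1\le\dots\le z_N$, so that $L_{z_j}\ge j$. By assumption, $\sum_j z_j\le0$; in particular, $z_1\le 0$ and $L_0>0$. Let $\rho=L_1/L_0\ge1$. By \eqref{eq:concave}, the ratio $L_{k+1}/L_k$ is at most $\rho$ for $k\ge0$, and at least $\rho$ for $z_1\le k<0$. Hence $L_k\le L_0\rho^k$ for all $k\ge z_1$, and
\[
(N/\e)^N\;\le\;N!\;\le\;\prod_{j=1}^N L_{z_j}\;\le\;L_0^N\,\rho^{z_1+\dots+z_N}\;\le\;L_0^N .
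\]
Thus $L_0\ge N/\e$.
\end{proof}

\subsection{The Algorithm and Analysis}

The learner is given as Algorithm~\ref{alg:main}. All ties are broken by a fixed rule.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\STATE Start with $\CC_a=\emptyset$ for every agent $a$.
\LOOP
\STATE For each $a$, let $\succ_a$ list her options by decreasing average score $h$ for $\CC_a$, with $R=d$.\label{line:order}
\STATE Propose a matching that is stable for the orders $\succ_a$, and stop if it is accepted.
\STATE Find an agent $a$ and a mistake $\Con{x}{y}$ of $\succ_a$ by Lemma~\ref{lem:mistake}, and add $\Con{x}{y}$ to $\CC_a$.
\ENDLOOP
\end{algorithmic}
\caption{Learning a one-to-one matching from average scores.\label{alg:main}}
\end{algorithm}

\begin{theorem}\label{thm:main}
In every one-to-one market and against every adversary, Algorithm~\ref{alg:main} finds a stable matching within $1+4.4\,n(n+1)\ln(n+1)=O(n^2\log n)$ queries.
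\end{theorem}

\begin{proof}
Suppose that an agent is charged with the mistake $\Con{x}{y}$. Her speculative order ranked $x$ below $y$, so $h(x)\le h(y)$. The new constraint eliminates all of her scorings with $f(x)\le f(y)$, and by Lemma~\ref{lem:progress}, these are at least a $1/\e$ fraction. Her true rank function always survives, so after $t$ charges,
\[
1\le(1-1/\e)^t\,d^d .
\]
Hence $t\le 2.2\,d\ln d$. There are at most $2n$ agents, each with $d\le n+1$, and every round but the last is charged to one of them.
\end{proof}

This completes the proof of the main theorem.

\subsection{An Efficient Randomized Implementation}

Computing $h$ by enumeration takes exponential time. For an efficient version, we follow the sampling scheme of \citet{EGK}, with Lemma~\ref{lem:progress} taking the place of Yu's theorem. A \emph{linear extension} of $\CC$ is an order on $X$ that satisfies all of its constraints. Let $p_{u,v}$ be the fraction of linear extensions that rank $u$ above $v$.

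\begin{lemma}\label{lem:acyclic}
The pairs $(u,v)$ with $p_{u,v}\ge0.7$ form an acyclic relation.
\end{lemma}

\begin{proof}
Fix $\CC$ and let $R\to\infty$. Each linear extension is induced by exactly $\binom{R-1}{d-1}$ scorings without ties, and only $O(R^{d-2})$ scorings have a tie. So the fraction of scorings with $f(u)\le f(v)$ tends to $1-p_{u,v}$. Since $0.3<1/\e$, Lemma~\ref{lem:progress} shows that for large $R$, all pairs in the relation have $h(u)>h(v)$.
\end{proof}

The running time relies on the following sampler.

\begin{theorem}[Lemma~10 of \citealp{Huber}]\label{thm:huber}
An exactly uniform linear extension of a partial order on $d$ elements can be drawn by an algorithm whose running time, for each integer $k\ge1$, is $O(kd^3\log d)$ with probability at least $1-d^{1-k}$.
\end{theorem}

We replace Line~\ref{line:order} of Algorithm~\ref{alg:main} as follows. The initial orders are arbitrary. Whenever $a$ is charged, draw $K=\lceil400\ln n\rceil$ independent uniform linear extensions of the updated set $\CC_a$. \emph{Keep} each pair $(u,v)$ such that at least $0.8K$ samples rank $u$ above $v$. Let $\succ_a$ be a topological order of the kept pairs, or the first sample if they contain a cycle.

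\begin{theorem}\label{thm:efficient}
With probability $1-O(1/n^2)$, the modified algorithm finds a stable matching in $O(n^2\log n)$ rounds, each of which takes time $O(n^3\log^2n)$.
\end{theorem}

\begin{proof}
Consider the first $T=1+2n\lceil\log_{10/9}((n+1)!)\rceil=O(n^2\log n)$ rounds. Given the past, each sample frequency differs from $p_{u,v}$ by more than $0.1$ with probability at most $2\e^{-2K(0.1)^2}\le2n^{-8}$, by the inequality of \citet{Hoe}. By a union bound over pairs and rounds, with probability $1-O(1/n^2)$ there is no such error. Assume this from now on.

Every kept pair has $p_{u,v}\ge0.7$, so by Lemma~\ref{lem:acyclic}, the kept pairs are acyclic. If $\Con{x}{y}$ is a mistake, then $(x,y)$ was not kept, and so $p_{x,y}\le0.9$. (For an initial order, $p_{x,y}=1/2$.) Each charge thus multiplies the agent's number of linear extensions by at most $0.9$. This number starts at $d!\le(n+1)!$ and stays positive, so the algorithm stops within $T$ rounds.

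By Theorem~\ref{thm:huber} with $k=1+\lceil6\ln n/\ln d\rceil$, a draw takes time $O(n^3\log n)$ except with probability $n^{-6}$. With probability $1-O(1/n^2)$, this bound holds for all of the at most $KT$ draws. Each round consists of $K$ draws and $O(n^2\log n)$ further work.
\end{proof}

\section{Many-to-Many Matchings}

With larger quotas, a mistake $\Con{x}{S}$ does not say which member of $S$ is worse than $x$. The following learner has no need to know. It adapts the level-based algorithm for online learning of decision lists \citep[see][]{Blum}.

For each agent, keep a counter $\ell(u)$ for each of her options $u$, initially $0$. Her speculative order lists the options by decreasing counter, with ties broken by a fixed rule. In each round, propose a matching that is stable for these orders. When Lemma~\ref{lem:mistake} charges an agent with a mistake $\Con{x}{S}$, increase her counter $\ell(x)$ by one.

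\begin{theorem}\label{thm:many}
For arbitrary quotas, this deterministic algorithm finds a stable matching within $n^2(n+1)+1$ queries and in time polynomial in $n$.
\end{theorem}

\begin{proof}
Fix an agent. We claim that $\ell(u)\le r(u)$ for all $u$ at all times. This holds initially. In a mistake $\Con{x}{S}$, some $y\in S$ is speculatively above $x$ and truly below $x$. Therefore
\[
\ell(x)\le\ell(y)\le r(y)<r(x),
\]
and the claim survives the increment. The agent is thus charged at most $\sum_u r(u)=\binom d2\le\binom{n+1}{2}$ times, and there are at most $2n$ agents. Each round needs only sorting and one run of the Gale--Shapley Algorithm.
\end{proof}

\section{Conclusions}

We proved the $O(n^2\log n)$ bound for one-to-one markets by counting integer scorings, for which the progress guarantee follows from a single exchange argument. The same proof shows that a linear order on $d$ items can be learned from at most $2.2\,d\ln d$ truthful counterexamples. This is the noiseless upper bound of \citet{AMM}, obtained without Gr\"unbaum's theorem.

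Our arguments leave the gaps to the $\Omega(n^2)$ lower bound open, both for one-to-one markets and for general quotas. It would also be interesting to know whether an update rule as explicit as the counters of Theorem~\ref{thm:many} can achieve $O(n^2\log n)$ queries in one-to-one markets.

\end{document}
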